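\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A Short Proof of Expanding Stability]{A Short Proof of Stability for Expanding \(T^2\)-Symmetric Spacetimes with \(B=0\)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berger, Isenberg and Layne determined the late-time behavior of non-Gowdy \(T^2\)-symmetric vacuum spacetimes whose conserved quantity \(B\) vanishes and which start near the regime found by LeFloch and Smulevici.
We give a short, self-contained proof of their theorem, with the same rates and slightly fewer hypotheses.
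Two scale-invariant averages obey a Lotka--Volterra system, up to errors controlled by a single parameter.
An explicit function \(N\) of these three quantities satisfies \(N_\tau=-\frac12N+O(N^{3/2})\).
Stability and all of the decay rates follow from this one relation.
\end{abstract}

\maketitle

\section{Introduction}

The long-time behavior of an expanding vacuum spacetime with closed Cauchy surfaces is understood only in special situations.
The \(T^2\)-symmetric spacetimes on \(T^3\) are a natural test case.
Their field equations involve one space variable, yet the gravitational waves in them alter the background through which they travel.
LeFloch and Smulevici \cite{LS} found a stable late-time regime in the polarised subclass.
Berger, Isenberg and Layne \cite{BIL} showed that the regime remains stable if polarisation is relaxed to the vanishing of one conserved quantity.
Our purpose is to give a simpler proof of the latter result.

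In the areal coordinates of \cite{BIL}, the metric is
\begin{equation*}
g=e^{\widehat l-V+4\tau}\left(-d\tau^2+e^{2(\rho-\tau)}d\theta^2\right)
+e^V\left[dx+Q\,dy+(G_1+QG_2)\,d\theta\right]^2+e^{2\tau-V}\left[dy+G_2\,d\theta\right]^2 .
\end{equation*}
The coefficients depend on \(\tau\) and \(\theta\in S^1=\mathbb R/\mathbb Z\), and \(\tau\) increases in the expanding direction.
We assume throughout that the twist constant \(K\) is nonzero, which excludes the Gowdy spacetimes, and put \(l:=\widehat l+\log(K^2/2)\).
The functions \(G_1,G_2\) decouple, and the remaining vacuum equations are
\begin{align}
\partial_\tau\left(e^\rho V_\tau\right)&=\partial_\theta\left(e^{2\tau-\rho}V_\theta\right)+e^{2(V-\tau)+\rho}\left(Q_\tau^2-e^{2(\tau-\rho)}Q_\theta^2\right),\label{eq:V}\\
\partial_\tau\left(e^{\rho+2(V-\tau)}Q_\tau\right)&=\partial_\theta\left(e^{2V-\rho}Q_\theta\right),\label{eq:Q}\\
\rho_\tau=e^l,\qquad l_\tau+\rho_\tau+2&=J:=\tfrac12\left[V_\tau^2+e^{2(\tau-\rho)}V_\theta^2+e^{2(V-\tau)}\left(Q_\tau^2+e^{2(\tau-\rho)}Q_\theta^2\right)\right],\label{eq:l}\\
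l_\theta&=V_\tau V_\theta+e^{2(V-\tau)}Q_\tau Q_\theta.\label{eq:constraint}
\end{align}
Smooth data at \(\tau=s_0\) satisfying \eqref{eq:constraint} determine a smooth solution on all of \([s_0,\infty)\times S^1\) \cite{BCIM}.
This is the only result that we use without proof, and ``solution'' always means such a solution.
The integrals
\begin{equation*}
A:=\int_{S^1}e^\rho\left(V_\tau-e^{2(V-\tau)}QQ_\tau\right)d\theta,\qquad
B:=\int_{S^1}e^{\rho+2(V-\tau)}Q_\tau\,d\theta
\end{equation*}
are constant in time.
For \(B\) this is immediate from \eqref{eq:Q}, and the integrand of \(A\) has \(\tau\)-derivative \(\partial_\theta(e^{2\tau-\rho}V_\theta-e^{2V-\rho}QQ_\theta)\).
Polarised solutions, those with \(Q\equiv0\), have \(B=0\).

Ringstr\"om obtained the future asymptotics of Gowdy solutions in \cite{R04} and proved the instability of spatially homogeneous solutions in \cite{R15}.
The main theorem of \cite{BIL} says, roughly, that if \(B=0\) and the data are near the regime of \cite{LS}, then \(e^l\to\frac12\), the integral of \(e^\rho\) grows like \(e^{\tau/2}\), and the wave energy decays like \(e^{-3\tau/2}\), all with relative error \(O(e^{-\tau/4})\).
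The full statement is Theorem \ref{main} below.
Simulations indicate that solutions with \(B\neq0\) behave differently \cite{BIL,BILnum}, and we do not treat them.

The only earlier proof known to us is the one in \cite{BIL}, which adapts \cite{LS}.
It divides the unknowns by the square root of a corrected energy \(H\).
Upper and lower bounds for \(e^\tau H\) must then be propagated together with the unknowns.
This takes a bootstrap on five inequalities, a Gr\"onwall argument and a Duhamel estimate, followed by a second round of estimates for the rates.
Three changes make those steps unnecessary.
\begin{enumerate}
\item We use the averages of \(e^l\) and \(J\) themselves as unknowns. They satisfy an autonomous system up to small errors, so no bound on \(H\) has to be propagated.
\item We correct the energy by the average of \(V_\tau\) against \(e^{\rho-V}d\theta\). This correction obeys an exact balance law, and it requires no lower bound on \(\rho\). Every error is then bounded by one parameter \(\kappa\).
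\item The parameter \(\kappa\) decays at the same rate as the \emph{square} of a linearized perturbation. Adding \(\kappa\) to a quadratic Lyapunov function therefore gives a single scalar inequality, which yields stability and the rate \(e^{-\tau/4}\) together.
\end{enumerate}

Several ingredients come from earlier work.
Corrected energies are used in \cite{CBM,R04,R15}.
The average weighted by \(e^\rho\), the use of \eqref{eq:constraint} to control the oscillation of \(l\), the reduction to a planar system, and the limiting values of our two averages are all found in \cite{LS}.
From \cite{BIL} we take the identity \eqref{eq:AB}, and the observation that \eqref{eq:V} alone can correct the energy of both polarisations.
Indeed, their multiplier \(V-\langle V\rangle-1\) is the linearization of \(-e^{\langle V\rangle-V}\), which up to normalization is ours.
Quadratic Lyapunov functions for a linear sink are classical.

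\section{Preliminary Computations}

\begin{defn}[Means]
For \(f\colon S^1\to\mathbb R\), let \(\osc f:=\max f-\min f\) and
\begin{equation*}
\langle f\rangle:=\int_{S^1}f\,d\theta,\qquad
\Pi:=\langle e^\rho\rangle,\qquad
\overline f:=\frac{\langle e^\rho f\rangle}{\Pi},\qquad
\widetilde f:=\frac{\langle e^{\rho-V}f\rangle}{\langle e^{\rho-V}\rangle}.
\end{equation*}
\end{defn}

Our two unknowns and our correction are
\begin{equation*}
u:=\overline{e^l}=\frac{\Pi_\tau}{\Pi},\qquad j:=\overline J,\qquad \Gamma:=\widetilde{V_\tau}.
\end{equation*}
To differentiate them, put \(D:=e^{\tau-\rho}\partial_\theta\) and
\begin{equation*}
a:=V_\tau,\quad b:=DV,\quad p:=e^{V-\tau}Q_\tau,\quad q:=e^{V-\tau}DQ,\quad S:=b^2+p^2-a^2-q^2.
\end{equation*}
Then \(J=\frac12(a^2+b^2+p^2+q^2)\), so \(|S|\le 2J\), and \eqref{eq:constraint} reads \(Dl=ab+pq\).

\begin{lem}\label{lem:exact}
Every solution satisfies
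\begin{align}
u_\tau&=\overline{e^lJ}-2u-u^2,\label{eq:u}\\
j_\tau&=j-uj-\overline{e^lJ}+\tfrac12\overline S,\label{eq:j}\\
\Gamma_\tau&=\widetilde S-\Gamma\big(\widetilde{e^l}-\Gamma\big).\label{eq:Gamma}
\end{align}
\end{lem}

\begin{proof}
Equations \eqref{eq:V} and \eqref{eq:Q}, together with the commutator \([\partial_\tau,D]=(1-e^l)D\), give
\begin{align*}
a_\tau&=Db-e^la+p^2-q^2,& p_\tau&=Dq+bq+(1-a-e^l)p,\\
b_\tau&=Da+(1-e^l)b,& q_\tau&=Dp-bp+(a-e^l)q.
\end{align*}
Hence \(J_\tau=D(ab+pq)-2e^lJ+b^2+p^2\), and \(b^2+p^2=J+\frac12S\).
Using \eqref{eq:l}, we obtain three balance laws:
\begin{align*}
\partial_\tau\left(e^\rho e^l\right)&=e^\rho e^l(J-2),\\
\partial_\tau\left(e^\rho J\right)&=e^\rho\left(J+\tfrac12S-e^lJ\right)+\partial_\theta\left(e^\tau(ab+pq)\right),\\
\partial_\tau\left(e^{\rho-V}a\right)&=e^{\rho-V}\left(Db+p^2-q^2-a^2\right)=e^{\rho-V}S+\partial_\theta\left(e^{\tau-V}b\right).
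\end{align*}
Integrate over \(S^1\) and apply the quotient rule, noting that \(\partial_\tau\log\Pi=u\) and \(\partial_\tau\log\langle e^{\rho-V}\rangle=\widetilde{e^l}-\Gamma\).
\end{proof}

\section{Bounds on the Oscillations and the Correction}

We measure the errors, and the distance to the expected regime, by
\begin{equation*}
\kappa:=e^{-\tau}\Pi+\frac{|A|}{\Pi}>0,\qquad
\sigma:=\left(u-\tfrac12\right)^2+\left(j-\tfrac52\right)^2+\kappa .
\end{equation*}
Both \(f\lesssim f'\) and \(f=O(f')\) mean that \(|f|\le Cf'\), and \(f\asymp f'\) means that \(f\lesssim f'\lesssim f\).
Until Section \ref{sec:asymptotics}, all such constants are absolute.

\begin{lem}\label{lem:bounds}
Let \(B=0\). At any time at which \(j\le6\) and \(\kappa\le1\),
\begin{gather}
\osc l+\osc V+\max_{S^1}e^{V-\tau}|Q-\langle Q\rangle|\lesssim\kappa,\label{eq:osc}\\
|e^l-u|\lesssim\kappa u,\qquad \big|\widetilde f-\overline f\big|\lesssim\kappa\,\overline{|f|}\quad\text{for every }f,\label{eq:means}\\
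|\overline a|+|\Gamma|\lesssim\kappa.\label{eq:small}
\end{gather}
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, \(\overline{|a|}\), \(\overline{|b|}\), \(\overline{|p|}\) and \(\overline{|q|}\) are at most \(\sqrt{2j}\lesssim1\).
For any \(f\) we have
\begin{equation*}
\osc f\le\langle|f_\theta|\rangle=e^{-\tau}\Pi\,\overline{|Df|}\le\kappa\,\overline{|Df|}.
\end{equation*}
Since \(|Dl|\le J\), \(DV=b\) and \(DQ=e^{\tau-V}q\), this gives
\begin{equation*}
\osc l\le\kappa j,\qquad \osc V\le\kappa\,\overline{|b|},\qquad e^{V-\tau}\osc Q\le\kappa\,e^{\osc V}\,\overline{|q|},
\end{equation*}
which proves \eqref{eq:osc}.
It follows that the ratios \(e^l/\,\overline{e^l}\) and \(e^{-V}/\,\overline{e^{-V}}\) equal \(1+O(\kappa)\) at every point.
Because \(\widetilde f=\overline{e^{-V}f}\,/\,\overline{e^{-V}}\), we obtain \eqref{eq:means}.
Finally, the definitions of \(A\) and \(B\) give
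\begin{equation}\label{eq:AB}
\overline a=\frac{A+B\langle Q\rangle}{\Pi}+\overline{p\,e^{V-\tau}(Q-\langle Q\rangle)}.
\end{equation}
With \(B=0\), the right side is \(O(\kappa)\) by \eqref{eq:osc}.
Then \(\Gamma=\widetilde a=\overline a+O(\kappa)\) by \eqref{eq:means}.
\end{proof}

The hypothesis \(B=0\) enters the proof only through \eqref{eq:AB}.

\section{The Averaged System}

The term \(\frac12\overline S\) in \eqref{eq:j} need not be small.
We remove it by passing to the corrected energy
\begin{equation*}
v:=j-\tfrac12\Gamma.
\end{equation*}

\begin{prop}\label{prop:system}
Let \(B=0\). At any time at which \(\sigma\le1\), we have \(v=j+O(\kappa)\) and
\begin{equation}\label{eq:LV}
u_\tau=u(v-2-u)+O(\kappa),\qquad
v_\tau=v(1-2u)+O(\kappa),\qquad
\kappa_\tau=-\tfrac12\kappa+O\left(\kappa\left|u-\tfrac12\right|\right).
\end{equation}
\end{prop}

\begin{proof}
Here \(u\le\frac32\), \(j\le\frac72\) and \(\kappa\le1\), so Lemma \ref{lem:bounds} applies.
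Since \(|S|\le2J\), it gives
\begin{equation*}
\overline{e^lJ}=uj+O(\kappa),\qquad \widetilde S=\overline S+O(\kappa),\qquad \Gamma=O(\kappa),\qquad \widetilde{e^l}=O(1).
\end{equation*}
Substituting these into Lemma \ref{lem:exact} yields the equations for \(u\) and \(v\).
The last equation follows from \(\kappa_\tau=(u-1)e^{-\tau}\Pi-u|A|/\Pi\).
\end{proof}

Without their error terms, the first two equations form a Lotka--Volterra system with equilibrium \((\frac12,\frac52)\).
The eigenvalues there have real part \(-\frac14\), which is half the decay rate of \(\kappa\).
This is why \(\kappa\) appears in \(\sigma\) to the first power.

\section{The Decay Estimate}

\begin{prop}\label{prop:decay}
There is an absolute constant \(\sigma_*>0\) such that every solution with \(B=0\) and \(\sigma(s_0)\le\sigma_*\) satisfies
\begin{equation*}
\sigma(\tau)\le1\quad\text{and}\quad\sigma(\tau)\lesssim\sigma(s_0)\,e^{-(\tau-s_0)/2}\qquad\text{for all }\tau\ge s_0.
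\end{equation*}
\end{prop}

\begin{proof}
Put \(\xi:=u-\frac12\), \(\eta:=v-\frac52\) and
\begin{equation*}
N:=10\xi^2-\xi\eta+\eta^2+\kappa>0.
\end{equation*}
Consider a time at which \(\sigma\le1\).
The quadratic form in \(N\) is positive definite and \(|v-j|\lesssim\kappa\le\kappa^{1/2}\), so
\begin{equation*}
N\asymp\xi^2+\eta^2+\kappa\asymp\sigma .
\end{equation*}
Thus \(\xi,\eta=O(N^{1/2})\) and \(\kappa\le N\), and \eqref{eq:LV} becomes
\begin{equation*}
\xi_\tau=\tfrac12(\eta-\xi)+O(N),\qquad \eta_\tau=-5\xi+O(N),\qquad \kappa_\tau=-\tfrac12\kappa+O(N^{3/2}).
\end{equation*}
Therefore
\begin{equation*}
N_\tau=\tfrac12(20\xi-\eta)(\eta-\xi)-5\xi(2\eta-\xi)-\tfrac12\kappa+O(N^{3/2})=-\tfrac12N+O(N^{3/2}).
\end{equation*}

Fix an absolute \(C\ge1\) such that \(C^{-1}\sigma\le N\le C\sigma\) and \(|N_\tau+\frac12N|\le CN^{3/2}\) whenever \(\sigma\le1\).
Take \(\sigma_*:=1/(16C^3)\), so that \(N(s_0)^{-1/2}\ge4C\).
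On any interval \([s_0,s]\) on which \(\sigma\le1\),
\begin{equation*}
\partial_\tau\left(e^{-(\tau-s_0)/4}N^{-1/2}\right)=-\tfrac12e^{-(\tau-s_0)/4}N^{-3/2}\left(N_\tau+\tfrac12N\right)\ge-\tfrac C2e^{-(\tau-s_0)/4}.
\end{equation*}
Integration gives \(e^{-(\tau-s_0)/4}N^{-1/2}\ge N(s_0)^{-1/2}-2C\ge\frac12N(s_0)^{-1/2}\).
On this interval we conclude that
\begin{equation*}
\sigma(\tau)\le4C^2\sigma(s_0)\,e^{-(\tau-s_0)/2}\le\tfrac14 .
\end{equation*}
By continuity \(\sigma\) never reaches \(1\), so the estimate holds for all \(\tau\ge s_0\).
\end{proof}

\section{Asymptotic Behavior}\label{sec:asymptotics}

It remains to translate Proposition \ref{prop:decay} into the variables of \cite{BIL}.
These are
\begin{gather*}
E:=\langle e^{\rho-2\tau}J\rangle,\qquad
Y:=\langle e^{l+\rho+2\tau}\rangle,\qquad
\Lambda:=\tfrac12\left\langle e^{\rho-2\tau}V_\tau\left(V-\langle V\rangle-1\right)\right\rangle,\\
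H:=\Pi(E+\Lambda),\qquad
c:=\frac{\Pi}{e^\tau\sqrt H}-\frac2{\sqrt{10}},\qquad
d:=\frac{Y}{e^{3\tau}\sqrt H}-\frac1{\sqrt{10}},
\end{gather*}
where \(c\) and \(d\) are defined when \(H>0\).
From now on, implicit constants may depend on the number \(M\) below, and on nothing else.

\begin{thm}[{\cite[Theorem 7.1]{BIL}}]\label{main}
For each \(M>1\) there is an \(\epsilon_0>0\) with the following property.
Let \(0<\epsilon\le\epsilon_0\), and consider a solution with \(B=0\) which at \(\tau=s_0\) satisfies
\begin{equation}\label{eq:hyp}
|A|<1,\qquad |c|,|d|<\epsilon,\qquad \left|\frac{\Pi E}{H}-1\right|<1,\qquad \frac12<\epsilon e^{s_0}<2,\qquad \frac1M<e^{s_0}H<2M.
\end{equation}
Then \(H\) stays positive, and there are a constant \(C_\infty>0\) and a continuous function \(\rho_\infty\colon S^1\to\mathbb R\) such that, on \([s_0,\infty)\times S^1\),
\begin{align}
|c|+|d|+\left|e^l-\tfrac12\right|&\lesssim e^{-\tau/4},\label{eq:c1}\\
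\left|e^\tau H-C_\infty^2\right|+\left|e^{-\tau/2}\Pi-\tfrac2{\sqrt{10}}C_\infty\right|&\lesssim e^{-\tau/4},\label{eq:c2}\\
\left|e^{-5\tau/2}Y-\tfrac1{\sqrt{10}}C_\infty\right|+\left|e^{3\tau/2}E-\tfrac{\sqrt{10}}2C_\infty\right|&\lesssim e^{-\tau/4},\label{eq:c3}\\
|l-\langle l\rangle|+|V-\langle V\rangle|+e^{V-\tau}|Q-\langle Q\rangle|&\lesssim e^{-\tau/2},\label{eq:c4}\\
\left|\Pi^{-1}e^\rho-e^{\rho_\infty}\right|&\lesssim e^{\rho_\infty}e^{-\tau/2}.\label{eq:c5}
\end{align}
\end{thm}

The smallness conditions of \cite[Lemma 6.2]{BIL} consist of the first four conditions in \eqref{eq:hyp}, the condition \(\inf\rho>0\), and
\begin{equation*}
M^{-1}+C_1\epsilon^{1/2}<e^{s_0}H<M\epsilon e^{s_0}-C_1\epsilon^{1/2}
\end{equation*}
for a constant \(C_1>0\).
They imply \eqref{eq:hyp}.
Since \(\rho_\infty\) is bounded, \eqref{eq:c5} gives the estimate \(|\Pi^{-1}e^\rho-e^{\rho_\infty}|\le Ce^{-\tau/2}\) stated in \cite{BIL}.
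Remark \ref{rem:data} shows that this last \(C\) must depend on the data.

\begin{proof}
Put \(h:=j+\frac12\overline{a\,(V-\langle V\rangle-1)}\).
The definitions give
\begin{equation}\label{eq:dict}
E=e^{-2\tau}\Pi j,\quad Y=e^{2\tau}\Pi u,\quad H=e^{-2\tau}\Pi^2h,\quad
c=\frac1{\sqrt h}-\frac2{\sqrt{10}},\quad d=\frac u{\sqrt h}-\frac1{\sqrt{10}}.
\end{equation}
The map \((u,h)\mapsto(c,d)\) is a diffeomorphism of \((0,\infty)^2\) onto its image, and it sends \((\frac12,\frac52)\) to the origin.
By \eqref{eq:osc} and \eqref{eq:small},
\begin{equation}\label{eq:h}
h=j+O(\kappa)\qquad\text{whenever }j\le6\text{ and }\kappa\le1.
\end{equation}

\emph{The initial time.}
Let \(\epsilon_0\) be small, and evaluate everything at \(s_0\).
From \(|c|,|d|<\epsilon\) we get \(|u-\frac12|+|h-\frac52|\lesssim\epsilon\), and in particular \(2<h<3\).
As \(j/h=\Pi E/H<2\), we have \(j<6\).
Next, \(\Pi^2=e^{2s_0}H/h\asymp e^{s_0}\), so \(\kappa\lesssim e^{-s_0/2}\asymp\epsilon^{1/2}\).
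Thus \eqref{eq:h} applies, and
\begin{equation*}
\sigma(s_0)\lesssim\epsilon^2+\kappa\lesssim e^{-s_0/2}\asymp\epsilon^{1/2}.
\end{equation*}

\emph{Later times.}
For small \(\epsilon_0\), Proposition \ref{prop:decay} now gives \(\sigma\le1\) and \(\sigma\lesssim e^{-\tau/2}\) for all \(\tau\ge s_0\).
Together with \eqref{eq:h}, this means that
\begin{equation}\label{eq:rates}
\left|u-\tfrac12\right|+\left|j-\tfrac52\right|+\left|h-\tfrac52\right|\lesssim e^{-\tau/4},\qquad \kappa\lesssim e^{-\tau/2}.
\end{equation}
Because \(e^{-\tau/4}\le(2\epsilon)^{1/4}\), we may assume that \(h>2\) throughout, so \(H>0\).
Estimates \eqref{eq:c1} and \eqref{eq:c4} follow from \eqref{eq:rates}, \eqref{eq:dict} and Lemma \ref{lem:bounds}.

We also have
\begin{equation*}
\partial_\tau\log\left(e^{-\tau/2}\Pi\right)=u-\tfrac12=O(e^{-\tau/4}),\qquad
\partial_\tau\log\left(\Pi^{-1}e^\rho\right)=e^l-u=O(e^{-\tau/2}).
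\end{equation*}
Both logarithms therefore converge, the second uniformly in \(\theta\).
Call the limits \(\log\Pi_\infty\) and \(\rho_\infty\).
Integrating from \(\tau\) to \(\infty\) gives
\begin{equation*}
e^{-\tau/2}\Pi=\Pi_\infty\left(1+O(e^{-\tau/4})\right),\qquad
\Pi^{-1}e^\rho=e^{\rho_\infty}\left(1+O(e^{-\tau/2})\right).
\end{equation*}
The second relation is \eqref{eq:c5}.
The first, evaluated at \(s_0\), shows that \(\Pi_\infty\lesssim1\), since we may take its error term to be at most \(\frac12\).
By \eqref{eq:dict},
\begin{equation*}
e^\tau H=\left(e^{-\tau/2}\Pi\right)^2h,\qquad e^{-5\tau/2}Y=\left(e^{-\tau/2}\Pi\right)u,\qquad e^{3\tau/2}E=\left(e^{-\tau/2}\Pi\right)j.
\end{equation*}
So \eqref{eq:c2} and \eqref{eq:c3} follow from \eqref{eq:rates}, with \(C_\infty:=\frac{\sqrt{10}}2\Pi_\infty\).
\end{proof}

\begin{rem}\label{rem:data}
Conditions \eqref{eq:hyp} define a nonempty open subset of the \(B=0\) data.
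For an example, take \(e^{s_0}=1/\epsilon\) and
\begin{equation*}
V=Q=0,\qquad e^l=\tfrac12,\qquad e^{2\rho}=\tfrac25e^{s_0},\qquad a=\sqrt8\cos2\pi\theta,\qquad p=\sqrt2\sin2\pi\theta.
\end{equation*}
Then \eqref{eq:constraint} holds, \(A=B=\Lambda=c=d=0\), and \(e^{s_0}H=1\).

The same example shows why \eqref{eq:c5} carries a weight.
Here \(l_{\tau\theta}=J_\theta\not\equiv0\) at \(s_0\), so \(\Pi^{-1}e^\rho\) is not constant in time and the left side of \eqref{eq:c5} is nonzero somewhere.
Reparametrize \(S^1\) by a diffeomorphism \(\phi\) with \(\phi'\ge\frac12\), treating \(e^\rho\) as a density.
This preserves the equations and \eqref{eq:hyp}, and for small \(\epsilon\) it preserves \(\inf\rho>0\).
It multiplies the left side of \eqref{eq:c5} by \(\phi'\), which can be arbitrarily large at a chosen point.
\end{rem}

\end{document}
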